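\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A Stallings Theorem for almost-invariant subspaces]
{A Stallings Theorem for almost-invariant \\ subspaces of the shifts on a group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An infinite finitely generated group $\Gamma$ is shown to have one end if and only if every subspace of $\ell^2(\Gamma)$ that is almost-invariant under translations is a finite-dimensional perturbation of an invariant subspace. Thus nontrivial almost-invariant subspaces exist exactly when $\Gamma$ splits over a finite subgroup. For finitely presented groups, the projections onto them are all built from almost-invariant sets. For $\Gamma=\ZZ$ we give a bijective parametrization, which answers a question of Chalendar, Gallardo-Guti\'errez and Partington on the bilateral shift.
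\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space; all subspaces in this paper are closed. A subspace $M$ is \emph{almost-invariant} for $T$ when
$$
TM\subset M+F
$$
for some finite-dimensional $F$, and the least value of $\dim F$ is its \emph{defect}. One calls $M$ a \emph{half-space} if both $M$ and $M^\perp$ are infinite-dimensional. The systematic study of almost-invariant half-spaces began with Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT}. By the theorems of Popov and Tcaciuc \cite{PT} and Tcaciuc \cite{Tc}, every operator on an infinite-dimensional complex Banach space has one. What remains is to describe them.

For the shift on the Hardy space $H^2$ this was done by Chalendar, Gallardo-Guti\'errez and Partington \cite{CGP}, who built on the work of Hitt \cite{Hi} and Sarason \cite{Sa}. Vector-valued versions are in \cite{CDP,OL}, and a description by Toeplitz and Hankel operators is in \cite{Gu}. For the bilateral shift $U$ on $L^2(\TT)$, the paper \cite{CGP} treats defect one with a bounded defect vector, and closes by asking for the general case.

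The bilateral shift generates the regular representation of $\ZZ$. The subspace $H^2$ is almost-invariant for both $U$ and $U^*$, and no finite-dimensional change makes it invariant for both. The reason is geometric: the integers can be cut into two infinite pieces by removing one point. This suggests a more basic question. \emph{For which groups $\Gamma$ does $\ell^2(\Gamma)$ carry a Beurling theory at all}, that is, almost-invariant subspaces other than finite-dimensional perturbations of invariant ones?

Our main result, Theorem~\ref{thm:main}, answers this for every finitely generated group: \emph{such subspaces exist if and only if $\Gamma$ has more than one end}. By Stallings' theorem \cite{St}, this happens exactly when $\Gamma$ is a nontrivial amalgamated product or an HNN extension over a finite subgroup. So there are none for $\ZZ^n$ with $n\ge2$, for closed surface groups of positive genus, for the lamplighter group, or for any infinite finitely generated torsion group. Equivalently, for a group with one end, every operator that commutes with the translations modulo finite rank is a finite rank perturbation of one that commutes with them exactly. For free groups, by contrast, the existence of a nontrivial operator of this kind underlies Connes' Fredholm module \cite[IV.5]{Co} and Linnell's proof of the Atiyah conjecture in that case \cite{Li}.

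Linear analogues of almost-invariant sets have been considered before in an algebraic setting. Elek and Samet-Vaillant \cite{ES} use them to define the ends of an algebra. Bartholdi \cite{Ba} compares F\o lner subspaces of a group algebra with F\o lner sets. Kazhdan and Polishchuk \cite{KP}, and Polishchuk and Ryan \cite{PR}, find an invariant subspace near $M$ when the defects of $M$ are bounded \emph{uniformly over the whole group}. We assume no such bound; for groups with one end it is a consequence of our theorem. The difficulty is that a subspace of $\ell^2(\Gamma)$ need not be related to any subset of $\Gamma$. Moreover, for amenable groups the size of the perturbation cannot be estimated in terms of the defect (Remark~\ref{rem:sharp}).

The plan is as follows. Section~\ref{sec:2} fixes the terminology and gives the examples that come from sets. Section~\ref{sec:3} contains the main theorem, which needs two unrelated arguments according to whether $\Gamma$ is amenable or not. In Section~\ref{sec:4} we deduce a structure theorem for a class of groups with any number of ends, including all finitely presented ones. Section~\ref{sec:5} returns to the bilateral shift and answers the question of \cite{CGP}.

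\section{A first approach: almost-invariant sets}\label{sec:2}

Throughout, $\Gamma$ is an infinite group with a finite symmetric generating set $S$. In the Cayley graph, $x$ is joined to $xs$ for $s\in S$. The ball of radius $R$ about $1$ is $B_R$, so the ball about $x$ is $xB_R$. The group has \emph{one end} if the complement of every finite set has exactly one infinite component; that component then has finite complement. A set $A\subset\Gamma$ is \emph{almost-invariant} if $gA\,\triangle\,A$ is finite for all $g$. This says that finitely many edges leave $A^{-1}$. Hence $\Gamma$ has more than one end if and only if there is an infinite almost-invariant set with infinite complement.

Let $\cE\neq\{0\}$ be a Hilbert space. The group acts on $\cH=\ell^2(\Gamma;\cE)$ by the shifts $(gf)(x)=f(g^{-1}x)$. For a bounded operator $X$ put $X^g=gXg^{-1}$. We call $X$ \emph{equivariant} if $X^g=X$ for all $g$, and \emph{almost equivariant} if every $X^g-X$ has finite rank. The orthogonal projection onto $M$ is $P_M$.

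\begin{definition}
A subspace $M\subset\cH$ is \emph{invariant} if $gM=M$ for all $g\in\Gamma$. It is \emph{almost-invariant with defect $r$} if $M$ has finite codimension $r$ in
$$
M^+=M+\sum_{s\in S}sM .
$$
\end{definition}

For $P=P_M$ we have $sP-Ps=(I-P)sP-\big((I-P)s^{-1}P\big)^*$, and so
\begin{equation}\label{eq:rank}
\rank(P^s-P)\le 2r\qquad(s\in S).
\end{equation}
It follows that $M$ is almost-invariant if and only if $P_M$ is almost equivariant. In particular the notion does not depend on $S$, and it passes to $M^\perp$.

We write $M\preceq N$ if $M\cap N$ has finite codimension in $M$, that is, if $(I-P_N)P_M$ has finite rank. This relation is transitive, and $M\preceq N$ is equivalent to $N^\perp\preceq M^\perp$. We call $M$ and $N$ \emph{commensurate} if $M\preceq N\preceq M$, which holds if and only if $P_M-P_N$ has finite rank. A subspace commensurate with an invariant one is almost-invariant, and we call it \emph{trivial}.

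\begin{lemma}\label{lem:compact}
An equivariant compact operator is zero. Consequently, there is no nonzero finite-dimensional invariant subspace, and for invariant subspaces $N\preceq N'$ implies $N\subset N'$.
\end{lemma}

\begin{proof}
As $g\to\infty$ the vectors $gf$ tend weakly to $0$. If $X$ is compact and equivariant, then $\|Xf\|=\|Xgf\|\to0$. For the consequences, apply this to $P_N$ and to $(I-P_{N'})P_N$.
\end{proof}

The analogue of $H^2$ is available on any group with more than one end.

\begin{proposition}\label{prop:sets}
Let $A$ be an infinite almost-invariant set with infinite complement, and let $e\in\cE$ be a unit vector. Then $M=\ell^2(A)\otimes e$ is almost-invariant, and $P_M$ is not a compact perturbation of an equivariant operator.
\end{proposition}

\begin{proof}
The first assertion is clear. If $X$ is equivariant plus compact, then $\langle X(\delta_x\otimes e),\delta_x\otimes e\rangle$ has a limit as $x\to\infty$. For $X=P_M$ this function is $\chi_A$, which has none.
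\end{proof}

We shall also need to reduce to finite multiplicity.

\begin{lemma}\label{lem:mult}
If all almost-invariant subspaces of $\ell^2(\Gamma;\CC^d)$ are trivial for every finite $d$, then the same holds in $\ell^2(\Gamma;\cE)$ for every $\cE$.
\end{lemma}

\begin{proof}
Let $M$ be almost-invariant and $P=P_M$. Let $\cH_0$ be the invariant subspace generated by the ranges of the commutators $[P,s]$, $s\in S$. By the Leibniz rule it contains the range of every $[P,g]$. The identity
$$
Pg[P,s]=[P,g][P,s]+g[P,s](I-P)
$$
shows that $P\cH_0\subset\cH_0$. Thus $M=(M\cap\cH_0)\oplus(M\cap\cH_0^\perp)$. The second summand is invariant, because $[P,g]$ maps $\cH_0^\perp$ into $\cH_0\cap\cH_0^\perp$.

Now $\cH_0$ is a finite orthogonal sum of cyclic subrepresentations. Each of them embeds in $\ell^2(\Gamma)$, since normal positive functionals on the group von Neumann algebra are vector functionals on $\ell^2(\Gamma)$. So we may regard $\cH_0$ as an invariant subspace of some $\ell^2(\Gamma;\CC^d)$. By hypothesis $M\cap\cH_0$ is commensurate with an invariant subspace, which lies in $\cH_0$ by Lemma~\ref{lem:compact}.
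\end{proof}

\section{Classification for groups with one end}\label{sec:3}

We begin with nonamenable groups. The first lemma is the familiar link between ends and $\ell^1$-cohomology.

\begin{lemma}\label{lem:limit}
If $\Gamma$ has one end and $\sum_{x\in\Gamma}\sum_{s\in S}|\phi(xs)-\phi(x)|<\infty$, then $\phi$ has a finite limit at infinity.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a finite set $F$ such that the terms with $x\notin F$ add up to less than $\varepsilon$. Two points of the infinite component of $\Gamma\setminus F$ are joined by a simple path avoiding $F$. So the oscillation of $\phi$ on this cofinite set is at most $\varepsilon$.
\end{proof}

Consider the averaging map $\mu(X)=|S|^{-1}\sum_{s\in S}X^s$. On the Hilbert--Schmidt operators, conjugation by $\Gamma$ is a multiple of the regular representation. By Kesten's theorem \cite{Ke}, if $\Gamma$ is nonamenable there is a constant $\rho=\rho(\Gamma,S)<1$ with
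\begin{equation}\label{eq:gap}
\|\mu(X)\|_2\le\rho\,\|X\|_2 .
\end{equation}
A spectral gap was applied to almost-invariant subspaces of finite-dimensional representations by Lubotzky and Zelmanov \cite{LZ}. We use it twice: first to find an invariant subspace, and then to pass from a Hilbert--Schmidt error to one of finite rank.

\begin{proposition}\label{prop:nonamen}
Let $\Gamma$ be nonamenable with one end, and let $M\subset\cH$ be almost-invariant with defect $r$. Then there is an invariant subspace $N$ with
$$
\rank(P_M-P_N)\le\frac{4r}{(1-\rho)^2}.
$$
\end{proposition}

\begin{proof}
Put $P=P_M$. The operator $P-\mu(P)$ has finite rank, so by \eqref{eq:gap} the series
$$
K=\sum_{k\ge0}\mu^k\big(P-\mu(P)\big)
$$
converges to a self-adjoint Hilbert--Schmidt operator. Since $K-\mu(K)=P-\mu(P)$, the operator $Q=P-K$ satisfies $\mu(Q)=Q$.

We claim that $Q$ is equivariant. Fix unit vectors $u=\delta_a\otimes e$ and $v=\delta_b\otimes e'$, and for a bounded operator $X$ define
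$$
\phi_X(x)=\langle X^xu,v\rangle=\langle Xx^{-1}u,x^{-1}v\rangle\qquad(x\in\Gamma).
$$
The families $(x^{-1}u)_x$ and $(x^{-1}v)_x$ are orthonormal. Hence $\phi_X$ is summable when $X$ has finite rank, and vanishes at infinity when $X$ is compact. Also $\phi_X(xs)=\phi_{X^s}(x)$. By \eqref{eq:rank} and Lemma~\ref{lem:limit}, $\phi_P$ has a limit at infinity, and therefore so has $\phi_Q=\phi_P-\phi_K$. But $\mu(Q)=Q$ makes $\phi_Q$ harmonic on the Cayley graph, so it is constant by the maximum principle. As $u$ and $v$ range over total sets, the claim follows.

Thus $K^s-K=P^s-P$ has rank at most $2r$. For $t>0$ put
$$
Y_t=K^2(K^2+t)^{-1}=I-t(K^2+t)^{-1},
$$
a positive Hilbert--Schmidt contraction. By the resolvent identity, $Y_t^s-Y_t$ has the same rank as $(K^s)^2-K^2$, which is at most $4r$. Its norm is at most $1$, since it is a difference of positive contractions. So $\|Y_t^s-Y_t\|_2\le2\sqrt r$, and \eqref{eq:gap} gives
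$$
(1-\rho)\|Y_t\|_2\le\|Y_t-\mu(Y_t)\|_2\le2\sqrt r .
$$
As $t\downarrow0$, $\|Y_t\|_2^2$ increases to $\rank K$. Hence $\rank K\le4r(1-\rho)^{-2}$. Finally $Q^2-Q$ is equivariant and of finite rank, hence zero, and we take for $N$ the range of $Q$.
\end{proof}

For amenable groups there is no spectral gap. We shall instead trap $M$, up to finite dimensions, between invariant subspaces that are arbitrarily close to each other. The following observation, valid for every $\Gamma$, allows us to pass to the limit although the finite-dimensional errors are not controlled.

\begin{lemma}\label{lem:chain}
Let $M$ be almost-invariant, and let $Z_1\supset Z_2\supset\cdots$ be invariant subspaces with $M\preceq Z_k$ for all $k$. Then $M\preceq\bigcap_kZ_k$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the projection onto $Z_k\ominus Z_{k+1}$, which is equivariant. The space
$$
C_k=\pi_k(M\cap Z_k)\cong(M\cap Z_k)/(M\cap Z_{k+1})
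$$
is finite-dimensional. If $C_k\ne\{0\}$, it is not invariant, by Lemma~\ref{lem:compact}. So there are $s\in S$ and $f\in M\cap Z_k$ with $s\pi_kf\notin C_k$. The vector $f_k=sf$ then satisfies
$$
f_k\in M^+\cap Z_k,\qquad \pi_kf_k\notin C_k .
$$

These vectors are linearly independent modulo $M$. Indeed, suppose that a finite sum $h=\sum c_jf_j$ lies in $M$, and let $k$ be the least index with $c_k\neq0$. Then $h\in M\cap Z_k$, so $c_k\pi_kf_k=\pi_kh\in C_k$, which is false. Since $\dim M^+/M<\infty$, only finitely many $C_k$ are nonzero. Thus the sequence $M\cap Z_k$ is eventually constant, and $M\cap\bigcap_k Z_k$ has finite codimension in $M$.
\end{proof}

The invariant subspaces will be compared by their von Neumann dimension. For any subspace $L\subset\ell^2(\Gamma;\CC^d)$ put
$$
\tau_L(x)=\sum_{j=1}^d\|P_L(\delta_x\otimes e_j)\|^2\qquad(x\in\Gamma),
$$
where $(e_j)$ is the standard basis of $\CC^d$. As a function of $L$, this is increasing, additive on orthogonal sums and continuous along monotone sequences. Moreover,
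$$
\tau_L+\tau_{L^\perp}=d,\qquad\sum_x\tau_L(x)=\dim L,\qquad\tau_{gL}(gx)=\tau_L(x).
$$
For invariant $N$ the function $\tau_N$ is a constant, denoted by $\dim_\Gamma N$, which vanishes only if $N=\{0\}$.

The geometric input is that a connected set can be approximated by a much thinner connected set. Nets of this kind are a standard device in the theory of cost \cite{Ga}.

\begin{lemma}\label{lem:net}
Let $\Sigma\subset\Gamma$ be a finite connected set containing $1$, and let $R\geq1$. There is a connected set $T$ containing $1$ such that
$$
\Sigma\subset TB_{2R}\qquad\text{and}\qquad|T|\le\frac{4R+1}{|B_R|}\,|\Sigma B_R| .
$$
\end{lemma}

\begin{proof}
Let $D\subset\Sigma$ be maximal among the sets that contain $1$ and have mutual distances greater than $2R$. Then $\Sigma\subset DB_{2R}$. The balls $xB_R$, $x\in D$, are disjoint, so $|D|\le|\Sigma B_R|/|B_R|$. Join two points of $D$ when their distance is at most $4R+1$. The resulting graph is connected because $\Sigma$ is. Take a spanning tree, and obtain $T$ by adding to $D$ a geodesic for each of its edges. Then $|T|\le|D|+4R(|D|-1)$.
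\end{proof}

\begin{proposition}\label{prop:amen}
Let $\Gamma$ be amenable with one end. Then every almost-invariant subspace $M$ of $\ell^2(\Gamma;\CC^d)$ is trivial.
\end{proposition}

\begin{proof}
Let $r$ and $r'$ be the defects of $M$ and $M^\perp$. For $R\ge1$ put
$$
M_R=\bigcap_{b\in B_{2R}}bM,
$$
which has finite codimension in $M$. Let $Z_R$ be the invariant subspace generated by $M_R$, and define $Z'_R$ in the same way from $M^\perp$. Both sequences decrease, and $M\preceq Z_R$, $M^\perp\preceq Z_R'$. The main step is the estimate
\begin{equation}\label{eq:key}
\dim_\Gamma Z_R+\dim_\Gamma Z'_R\le d+(r+r')\,\frac{4R+1}{|B_R|}.
\end{equation}

Fix $k$, and let $L_k$ be the closed span of the spaces $gM_R$ with $g\in B_k$. Let $F$ be a finite connected set containing $1$. Apply Lemma~\ref{lem:net} to $\Sigma=FB_k$, and consider
$$
L=\sum_{t\in T}tM .
$$
We can build $T$ from $\{1\}$ by adding one neighbour at a time. Since $tsM\subset tM^+$, each step adds at most $r$ dimensions. So $L$ is closed, contains $M$, and $\dim(L\ominus M)\le r|T|$.

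Every $g\in\Sigma$ can be written as $tb$ with $t\in T$ and $b\in B_{2R}$, and then $gM_R\subset gb^{-1}M=tM\subset L$. Hence $xL_k\subset L$ for all $x\in F$, and
$$
|F|\,\tau_{L_k}(1)=\sum_{x\in F}\tau_{xL_k}(x)\le\sum_{x\in F}\tau_L(x)\le\sum_{x\in F}\tau_M(x)+r|T| .
$$
Add the corresponding inequality for $M^\perp$ and its spaces $L_k'$, with the same $F$ and $T$. As $\tau_M+\tau_{M^\perp}=d$, we obtain
$$
\tau_{L_k}(1)+\tau_{L'_k}(1)\le d+(r+r')\,\frac{4R+1}{|B_R|}\cdot\frac{|FB_{k+R}|}{|F|}.
$$
By F\o lner's criterion, for each $\varepsilon>0$ there is a finite nonempty set $F$ with at most $\varepsilon|F|$ edges leaving it. One of its components has the same property, so after a left translation we may take $F$ connected and containing $1$. Then $|FB_{k+R}|\le(1+\varepsilon|B_{k+R}|)|F|$. Letting $\varepsilon\to0$ and then $k\to\infty$ proves \eqref{eq:key}.

A group with $|B_R|\le CR$ for all $R\ge1$ is virtually cyclic \cite{WD}, and an infinite virtually cyclic group has two ends. In our case, therefore, $\inf_R R/|B_R|=0$. Thus $N=\bigcap_RZ_R$ and $N'=\bigcap_RZ'_R$ satisfy
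$$
\dim_\Gamma N\le d-\dim_\Gamma N'=\dim_\Gamma N'^\perp .
$$
By Lemma~\ref{lem:chain}, $M\preceq N$ and $M^\perp\preceq N'$, that is,
$$
N'^\perp\preceq M\preceq N .
$$
Lemma~\ref{lem:compact} now gives $N'^\perp\subset N$, and the dimension inequality forces $N'^\perp=N$. So $M$ is commensurate with $N$.
\end{proof}

We can now put the two cases together.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an infinite finitely generated group and $\cE$ a nonzero Hilbert space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has one end;
\item[(ii)] every almost-invariant subspace of $\ell^2(\Gamma;\cE)$ is commensurate with an invariant subspace;
\item[(iii)] every almost equivariant operator on $\ell^2(\Gamma;\cE)$ is the sum of an equivariant operator and an operator of finite rank;
\item[(iv)] $\Gamma$ is neither a nontrivial amalgamated product nor an HNN extension over a finite subgroup.
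\end{enumerate}
The invariant subspace in {\rm(ii)} and the decomposition in {\rm(iii)} are unique.
\end{theorem}

\begin{proof}
The equivalence of (i) and (iv) is Stallings' theorem \cite{St}. Each of (ii) and (iii) implies (i) by Proposition~\ref{prop:sets}, and uniqueness follows from Lemma~\ref{lem:compact}. Assume (i). Then (ii) holds for all $\cE$, by Propositions~\ref{prop:nonamen} and~\ref{prop:amen} and Lemma~\ref{lem:mult}.

Let $X$ be almost equivariant. Its graph is an almost-invariant subspace of $\ell^2(\Gamma;\cE\oplus\cE)$. So the projection $(P_{ij})$ onto the graph differs by finite rank from an equivariant projection $(Q_{ij})$. Here $P_{11}=(I+X^*X)^{-1}$ and $P_{21}=XP_{11}$. The operator $Q_{11}$ is Fredholm of index zero and its kernel is invariant, so it is invertible by Lemma~\ref{lem:compact}. Then $X=P_{21}P_{11}^{-1}$ differs by finite rank from the equivariant operator $Q_{21}Q_{11}^{-1}$.
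\end{proof}

For $\Gamma=\ZZ^n$ the Fourier transform gives a statement of Hartogs type.

\begin{corollary}
Let $n\ge2$. A subspace of $L^2(\TT^n)$ is almost-invariant for all the multiplications by $z_j$ and $\overline{z_j}$ if and only if it is commensurate with $\chi_\Omega L^2(\TT^n)$ for some measurable set $\Omega$.
\end{corollary}

\begin{remark}\label{rem:sharp}
Two examples show that the amenable case is different in nature.

(a) No bound like that of Proposition~\ref{prop:nonamen} holds in general, even with a nonlinear function of $r$. Following \cite{Ba}, take the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$, which has one end, with its usual generators $a$ and $t^{\pm1}$. Let $\xi$ be the indicator function of the finite subgroup generated by $t^{-k}at^k$, $0\le k<n$. The span of the vectors $t^k\xi$, $0\le k<n$, is fixed by $a$. It has defect $2$ and dimension $n$, and the invariant subspace commensurate with it is $\{0\}$.

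(b) Finite rank cannot be replaced by trace class. If $\Gamma$ is amenable, there are normalized indicator functions $\xi_k$ of disjoint finite sets with $\|s\xi_k-\xi_k\|\le2^{-k}$ for $s\in S$. The projection $P$ onto their closed span has all $P^g-P$ of trace class. Its rank is infinite and its diagonal vanishes at infinity, so it is not a compact perturbation of an equivariant projection.
\end{remark}

\section{Groups with more than one end}\label{sec:4}

The group $\Gamma$ is \emph{accessible} if it acts without inversions on a tree, with finitely many orbits of edges and finite edge stabilizers, in such a way that each vertex stabilizer is finite or is finitely generated with one end. All finitely presented groups are accessible, by Dunwoody's theorem \cite{Du}. For these groups Theorem~\ref{thm:main} shows that almost-invariant sets are the only source of almost-invariant subspaces.

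\begin{theorem}\label{thm:tree}
Let $\Gamma$ be accessible. A bounded operator $X$ on $\ell^2(\Gamma)$ is almost equivariant if and only if there are a function $q$ on $\Gamma$, almost-invariant sets $A_1,\dots,A_n$ and vectors $u_j,v_j\in\ell^2(\Gamma)$ such that
\begin{equation}\label{eq:kernel}
\langle X\delta_y,\delta_x\rangle=q(y^{-1}x)+\sum_{j=1}^n\sum_{g\in A_j}u_j(g^{-1}x)\,\overline{v_j(g^{-1}y)}\qquad(x,y\in\Gamma).
\end{equation}
In particular, a subspace $M$ is almost-invariant if and only if $P_M$ has this form.
\end{theorem}

\begin{proof}
The sums converge absolutely by the Cauchy--Schwarz inequality. Conjugation by $h\in\Gamma$ replaces $A_j$ by $hA_j$ in \eqref{eq:kernel}, which changes the operator by finite rank. This proves sufficiency.

Conversely, let $X$ be almost equivariant, and let $w$ be a vertex of the tree with stabilizer $\Gamma_w$. There is an operator $X_w$ that commutes with $\Gamma_w$ and differs from $X$ by finite rank. If $\Gamma_w$ is finite, it is obtained by averaging. Otherwise it is given by Theorem~\ref{thm:main}, since $\ell^2(\Gamma)$ is a multiple of the regular representation of $\Gamma_w$. Make this choice for one vertex in each orbit, and put $X_{gw}=X_w^g$. All the $X_w$ differ from $X$ by finite rank.

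Orient the edges invariantly. For an edge $\sigma$ from $\sigma^-$ to $\sigma^+$, the operator $F_\sigma=X_{\sigma^+}-X_{\sigma^-}$ has finite rank, and $F_{g\sigma}=F_\sigma^g$. Write $w>\sigma$ if $w$ lies on the same side of $\sigma$ as $\sigma^+$, and define the matrix
$$
Y_w=\sum_{\sigma:\ w>\sigma}F_\sigma .
$$
Each entry converges absolutely, since there are finitely many orbits of edges. We have $Y_{gw}=Y_w^g$ and $Y_{\sigma^+}-Y_{\sigma^-}=F_\sigma$. So the matrix $X_w-Y_w$ does not depend on $w$ and is fixed by conjugation. It therefore has the form $q(y^{-1}x)$.

Fix a vertex $o$ and representatives $\sigma_i$ of the orbits of edges. Then
$$
Y_o=\sum_i\frac1{|\Gamma_{\sigma_i}|}\sum_{g\in A_i}F_{\sigma_i}^g,\qquad\text{where } A_i=\{g: o>g\sigma_i\}.
$$
The set $hA_i\,\triangle\,A_i$ consists of those $g$ for which $g\sigma_i$ separates $o$ from $ho$, so it is finite. Splitting each $F_{\sigma_i}$ into operators of rank one gives \eqref{eq:kernel} for $X_o$. The remainder $X-X_o$ contributes finitely many terms with $A_j=\{1\}$.
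\end{proof}

\section{Almost-invariant subspaces for the bilateral shift}\label{sec:5}

For $\Gamma=\ZZ$ we can list the subspaces themselves. Let $U$ be multiplication by $z$ on $L^2=L^2(\TT)$, with normalized Lebesgue measure, and let $L^2(\Omega)=\chi_\Omega L^2$. Complex conjugation exchanges the almost-invariant subspaces of $U$ and $U^*$ and preserves the defect. We work with $U^*$, so that the parameters are analytic. The method combines Clark's unitary perturbations \cite{Cl} with the correspondence between invariant subspaces and regular factorizations of Sz.-Nagy and Foias \cite[Ch.~VII]{SNF}; the form of the answer is modelled on Sarason's \cite{Sa}. We give direct proofs.

Fix $n\ge0$, put $\cG=H^2(\CC^n)\oplus L^2$, and let $V$ be the isometry of multiplication by $z$ on $\cG$. Suppose that $\Psi$ is an $n\times n$ matrix over $H^\infty$ and $a$ is a row of $n$ bounded functions, such that $W=\binom{\Psi}{a}$ satisfies $W^*W=I$ a.e. The matrix $I-z\Psi$ is invertible a.e., so we may define
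$$
g=(g_1,\dots,g_n)=a(I-z\Psi)^{-1},\qquad\cK=\cG\ominus WH^2(\CC^n),\qquad\Lambda(y,h)=zgy+h .
$$
Let $G$ be the span of $g_1,\dots,g_n$, and write $\|g\|^2=\sum_j\|g_j\|_2^2$.

\begin{lemma}\label{lem:clark}
One always has $\|g\|^2\le n$. If equality holds, then $g_1,\dots,g_n$ are orthonormal and $\Lambda$ maps $\cK$ isometrically onto $L^2\ominus G$. Every orthonormal row $g$ arises from exactly one $W$.
\end{lemma}

\begin{proof}
The space $\cK'=\cG\ominus VWH^2(\CC^n)$ has the two orthogonal decompositions
$$
\cK'=\cK\oplus W\CC^n=V\cK\oplus(\CC^n\oplus0).
$$
So $\widetilde U(k+We)=Vk+(e,0)$ defines a unitary operator on $\cK'$. We have $\Lambda We=(zg\Psi+a)e=ge$, and hence $\Lambda\widetilde U=z\Lambda$ on $\cK'$.

Let $\nu$ be the matrix spectral measure of $\widetilde U$ for the vectors $We$, $e\in\CC^n$; its total mass is $I$. For $|\lambda|<1$, write $x=(y,h)=(I-\lambda\widetilde U^{-1})^{-1}We$. Since $\widetilde U^{-1}x=V^*x+Wy(0)$, we get
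$$
x=\lambda V^*x+Wu,\qquad\text{where } u=e+\lambda y(0).
$$
As $V^*x\in\cK$, the component of $x$ in $W\CC^n$ is $Wu$. Also $x=\sum_k\lambda^kV^{*k}Wu$, so $y(0)=\Psi(\lambda)u$ and $u=(I-\lambda\Psi(\lambda))^{-1}e$. Therefore
\begin{equation}\label{eq:cauchy}
C(\lambda):=\int_\TT\frac{d\nu(\zeta)}{1-\lambda\overline\zeta}=\big(I-\lambda\Psi(\lambda)\big)^{-1}.
\end{equation}
The Poisson integral of $\nu$ is
\begin{equation}\label{eq:poisson}
C+C^*-I=C^*\big(I-|\lambda|^2\Psi^*\Psi\big)C .
\end{equation}
By Fatou's theorem the absolutely continuous part of $\nu$ has density $g^*g$. Taking traces, $\|g\|^2\le n$, with equality exactly when $\nu$ is absolutely continuous.

Assume equality. Then $\Lambda$ sends $\widetilde U^jWe$ to $z^jge$ $(j\in\ZZ)$ and preserves the inner products of these vectors. It is also continuous from $\cG$ to $L^1$. So it maps their closed span $\cK_0$ isometrically onto $L^2(\Delta)$, where $\Delta=\{g\ne0\}=\{a\neq0\}$.

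The space $\cK_1=\cK'\ominus\cK_0$ reduces $\widetilde U$ and lies in $\cK$. Thus $V\cK_1=\cK_1$, which forces $\cK_1\subset0\oplus L^2$. If $(0,h)\in\cK_1$, then $(0,z^jh)\perp W\CC^n$ for all $j\in\ZZ$, so $h=0$ on $\Delta$. Conversely, $0\oplus L^2(\TT\setminus\Delta)$ lies in $\cK$ and is mapped onto itself by $\widetilde U$, so it equals $\cK_1$. On this space $\Lambda(0,h)=h$. Hence $\Lambda:\cK'\to L^2$ is unitary, and it carries $W\CC^n$ onto $G$ and $\cK$ onto $L^2\ominus G$.

Finally, given an orthonormal row $g$, let $\nu$ have density $g^*g$ and let $C$ be its Cauchy integral. The function $2C-I$ has nonnegative real part and equals $I$ at $0$. By the Schwarz lemma, \eqref{eq:cauchy} defines a contractive analytic function $\Psi$. The boundary values of \eqref{eq:poisson} show that $a=g(I-z\Psi)$ satisfies $a^*a=I-\Psi^*\Psi$. Uniqueness follows from \eqref{eq:cauchy}.
\end{proof}

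The parameters will be factorizations of such a matrix $W$. Matrices with no rows or no columns are allowed.

\begin{definition}
A \emph{datum of order $n$} consists of an integer $m\geq0$, a measurable set $\Omega\subset\TT$, matrices $\Theta$ and $\Phi$ over $H^\infty$ of sizes $n\times m$ and $m\times n$, and bounded rows $\eta$ and $\gamma$ of lengths $m$ and $n$, such that
\begin{enumerate}
\item[(a)] $\eta=0$ off $\Omega$ and $\gamma=0$ on $\Omega$;
\item[(b)] $\Theta^*\Theta+\eta^*\eta=I_m$ and $\Phi^*\Phi+\gamma^*\gamma=I_n$ a.e.;
\item[(c)] the row $g=(\eta\Phi+\gamma)(I-z\Theta\Phi)^{-1}$ satisfies $\|g\|^2=n$.
\end{enumerate}
Two data are \emph{equivalent} if they agree up to null sets and a substitution $(\Theta,\eta,\Phi,\gamma)\mapsto(u^*\Theta v,\,\eta v,\,v^*\Phi u,\,\gamma u)$ with constant unitary matrices $u$ and $v$.
\end{definition}

\begin{theorem}\label{thm:bilateral}
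The formula
\begin{equation}\label{eq:M}
M=\big\{zgy+h:\ y\in H^2(\CC^n),\ h\in L^2(\Omega),\ \Theta^*y+\eta^*h\perp H^2(\CC^m)\big\}
\end{equation}
defines a bijection from the equivalence classes of data of order $n$ with $\|\Theta(0)\|<1$ onto the subspaces of $L^2$ that are almost-invariant for $U^*$ with defect $n$. In \eqref{eq:M} one has $\|zgy+h\|^2=\|y\|^2+\|h\|^2$. Moreover:
\begin{enumerate}
\item[(i)] $\dim M<\infty$ if and only if $\Omega$ is null and $\Theta$ is square and rational;
\item[(ii)] $\dim M^\perp<\infty$ if and only if $\TT\setminus\Omega$ is null and $\Phi$ is square and rational.
\end{enumerate}
In all other cases $M$ is a half-space.
\end{theorem}

\begin{proof}
Fix an orthonormal row $g$, and let $W$, $\cK$ and $\Lambda$ be as in Lemma~\ref{lem:clark}. For $k=(y,h)\in\cK$ we have $V^*k\in\cK$ and
\begin{equation}\label{eq:back}
U^*\Lambda k=\Lambda V^*k+g\,y(0).
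\end{equation}
Hence the subspaces $M\perp G$ with $U^*M\subset M\oplus G$ are exactly the spaces $\Lambda\cL$, where $\cL\subset\cK$ is $V^*$-invariant. Equivalently, $\cN=\cG\ominus\cL$ is $V$-invariant and contains $WH^2(\CC^n)$.

Apply the Wold decomposition to a $V$-invariant subspace $\cN$ of $\cG$. An orthonormal basis of $\cN\ominus V\cN$ is pointwise orthonormal a.e., so it forms the columns of an isometric matrix $\binom\Theta\eta$ with $m\le n+1$ columns. The space $\bigcap_jV^j\cN$ lies in $0\oplus L^2$, and by Wiener's theorem it equals $0\oplus L^2(\TT\setminus\Omega)$ for some $\Omega$. The two parts are orthogonal exactly when $\eta=0$ off $\Omega$. Thus the $V$-invariant subspaces are
$$
\cN=\binom\Theta\eta H^2(\CC^m)\oplus\big(0\oplus L^2(\TT\setminus\Omega)\big),
$$
with $\Omega$ unique up to a null set and $\binom\Theta\eta$ unique up to a constant unitary factor $v$. Such a space contains $WH^2(\CC^n)$ if and only if
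\begin{equation}\label{eq:factor}
W=\binom\Theta\eta\Phi+\binom0\gamma
\end{equation}
for some matrix $\Phi$ over $H^2$ and some row $\gamma$ vanishing on $\Omega$, and these are then unique. The two terms in \eqref{eq:factor} are pointwise orthogonal, so $W^*W=I$ is equivalent to $\Phi^*\Phi+\gamma^*\gamma=I$. We have obtained a datum whose row is $g$, and $\Lambda\cL$ is the space \eqref{eq:M}. Conversely, any datum defines an isometric $W$ by \eqref{eq:factor}, and by (c) and Lemma~\ref{lem:clark} it arises in this way.

By \eqref{eq:back}, the defect of $M$ is the dimension of $\{y(0):(y,h)\in\cL\}$. It is less than $n$ exactly when $(e,0)\in\cN$ for some nonzero $e\in\CC^n$. The projection of $(e,0)$ onto $\cN$ has norm $\|\Theta(0)^*e\|$, so the defect equals $n$ if and only if $\|\Theta(0)\|<1$. Now a subspace $M$ with defect $n$ determines the $n$-dimensional space $G=P_{M^\perp}U^*M$, and so determines $g$ up to a constant unitary factor $u$. This proves the bijection and the norm identity.

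Suppose that $\dim\cL<\infty$. The second components of the elements of $\cL$ form a finite-dimensional $U^*$-invariant subspace, which must be zero. So $0\oplus L^2\subset\cN$ and $\Omega$ is null. When $\Omega$ is null, $\Theta$ is inner and $\cL=H^2(\CC^n)\ominus\Theta H^2(\CC^m)$. It is classical that this space is finite-dimensional exactly when $\Theta$ is square and rational. This proves (i). Finally $M^\perp=G\oplus\Lambda\big(\cN\ominus WH^2(\CC^n)\big)$, and by \eqref{eq:factor} the second summand is isometric to
$$
\big(H^2(\CC^m)\oplus L^2(\TT\setminus\Omega)\big)\ominus\binom\Phi\gamma H^2(\CC^n).
$$
The same argument applied to this space proves (ii).
\end{proof}

\begin{remark}
The vectors $k\in\cL$ with $Vk\in\cL$ form a subspace of codimension at most $m$. So $M$ is also almost-invariant for $U$, with defect at most $n+1$. Thus Theorem~\ref{thm:bilateral} lists precisely the almost-invariant subspaces of Section~\ref{sec:2} for $\Gamma=\ZZ$.
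\end{remark}

\begin{remark}
For $n=0$ we recover the invariant subspaces of $U^*$, namely $L^2(\Omega)$ and $\eta\overline{zH^2}$ with $|\eta|=1$. For $n=m=1$ and $\Omega$ null, $\Theta$ is inner and $M=zg\,(H^2\ominus\Theta H^2)$ with $g=\gamma/(1-z\Theta\Phi)$. This is the shape of the Hitt--Sarason spaces.

Half-spaces of mixed type occur for every $\Omega$ of measure strictly between $0$ and $1$. Let $\Theta$ be outer, with modulus $1/2$ on $\Omega$ and $1$ elsewhere, and put
$$
\Phi=\frac1{2\Theta},\qquad\eta=\frac{\sqrt3}2\,\chi_\Omega,\qquad\gamma=\frac{\sqrt3}2\,\chi_{\TT\setminus\Omega}.
$$
Then $|g|^2=\frac34|1-z/2|^{-2}$, so (c) holds, and \eqref{eq:M} is a half-space with defect $1$.
\end{remark}

Theorem~\ref{thm:main} covers all finitely generated groups, whereas Theorem~\ref{thm:tree} leaves out the inaccessible ones, which exist by \cite{Du2}. We therefore end with a question.

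\begin{center}
\emph{Does the representation \eqref{eq:kernel} hold for every finitely generated group?}
\end{center}

\end{document}
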